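\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ang}{\operatorname{angle}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{A Reverse B\'ezout Inequality for Tropical Fans\\ and Subvarieties of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(F_1,\dots,F_k\) be the tropicalizations of irreducible subvarieties of an
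\(n\)-dimensional torus, in any characteristic, with codimensions adding up to
\(n\). Let \(B\) be the infimum, over monomial coordinate systems, of the
product of their degrees. We prove
\[
 \Lambda_n^{-1}B\leq\deg(F_1\cdots F_k)\leq B,
\]
where \(\Lambda_n\) is explicit and depends only on \(n\). Thus B\'ezout's bound
is sharp up to a dimensional factor once the coordinates are well chosen. The
same comparison holds for Lorentzian fans, including Bergman fans of matroids,
and for irreducible subvarieties of compact complex tori. For these fans it
extends Kalinin's inequality between stable intersection and least projection
degree from self-intersections in rank four to all ranks, all codimensions and
any number of factors. It also gives an Alexandrov--Fenchel inequality, up to a
constant, in arbitrary codimension, and a criterion for a stable intersection to
vanish. The proof combines a four-point form of the Hodge index theorem with a
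Gaussian divergence estimate and an affine normalization.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Tropical geometry; stable intersection; B\'ezout inequality; Lorentzian fans;
lattice projections; complex tori.

\section{Introduction}

Two balanced one-fans in the plane are dual to convex polygons, and their
intersection number is a mixed area. It is at most a constant times the product
of the two perimeters. This bound can be very poor, but it has the right order
after a suitable area-preserving linear map. We ask whether the same is true in
higher codimension, where fans are no longer described by convex bodies.

Upper bounds hold in great generality; see Babaee, Dinh and Green-Tripp
\cite{BDG}. Lower bounds by an infimum over rescalings were proved by Gurvits
for mixed volumes \cite{Gurvits}, which is the case of \(n\) hypersurfaces, and
by Anari, Oveis Gharan and Vinzant for common bases of two matroids \cite{AOV},
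which corresponds to unions of coordinate subspaces.

The closest earlier work is that of Kalinin \cite{Kalinin}. He introduced the
spherical mass \(M_g(F)\) of a fan and its infimum \(M_*(F)\) over volume-one
metrics. For effective two-fans in rank four he proved
\[
 \deg(F\cdot F)\geq\tfrac1{18}M_*(F)^2\geq\tfrac4{27}m(F)^2,
\]
where \(m(F)\) is the least degree of \(F\) under a lattice quotient of rank
\(\dim F\). This answered a question from his thesis. His argument uses the
geometry of two-planes in four-space. He showed by examples that the mass bound
fails for two different two-fans in \(\R^4\), and for the self-intersection of a
three-fan in \(\R^6\). He asked for hypotheses that restore transversality in
higher dimensions.

We show that the Hodge index inequality is enough to restore the mass bound. For
a basis \(e\) of determinant \(\pm1\), let \(\Sigma_e(F)\) be the sum of the
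degrees of the projections of \(F\) to the coordinate subspaces of dimension
\(\dim F\). For the tropicalization of a variety, this is the sum of its
multidegrees in \((\mathbb P^1)^n\), in monomial coordinates with rational
exponents. Put
\[
 B(F_1,\dots,F_k)=\inf_e\prod_i\Sigma_e(F_i).
\]
Our main result, Theorem~\ref{thm:main}, is
\begin{equation}\label{eq:intro}
 \boxed{\Lambda_n^{-1}B(F_1,\dots,F_k)\leq\deg(F_1\cdots F_k)
 \leq B(F_1,\dots,F_k)}
\end{equation}
for codimensions adding up to \(n\). It holds with \(\Lambda_n=n^{60n^2}\) for
tropicalizations of irreducible varieties, and with \(\Lambda_n=2^{40n^3}\) for
Lorentzian fans in the sense of Ross \cite{Ross}. No smoothness or genericity is
assumed, and the constant does not depend on the degrees. For all these fans we
deduce
\[
 \boxed{\deg(F_1\cdots F_k)\geq c_n\,m(F_1)\cdots m(F_k),\qquad c_n>0.}
\]
Theorem~\ref{thm:complex} is the analogue of \eqref{eq:intro} for compact
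complex tori, and in particular for complex abelian varieties.

The argument has four parts.
\begin{enumerate}
\item The two sides of \eqref{eq:intro} are, up to factorials, the ends of a
log-concave sequence \(b_0,\dots,b_n\) of intersection numbers on one
correspondence.
\item Where the ratios \(b_j/b_{j-1}\) drop sharply, the correspondence nearly
splits as a product. This follows from the four-point inequality for nef classes
\cite{HHMWW}. Rank-one behavior at such a gap is familiar in complex dynamics
\cite{BFJ}, where the four-point inequality has also been used \cite{Hu}.
\item Each \(F_i\) is invariant under dilation. A Gaussian integration by parts
then shows that one factor of the splitting is nearly invariant under
translation along the other.
\item In a basis that almost minimizes \(b_1\), this near-invariance is
impossible. Hence there are no large gaps, and \(b_n/b_0\) is bounded. The use
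of an almost-minimizing position follows \cite{Kalinin}, with a different
functional.
\end{enumerate}
The constants are large. We do not improve Kalinin's \(4/27\), and unlike his
theorem, ours does not apply to every effective fan.

\section{Conventions and the mixed mass}

Let \(N\simeq\Z^n\) and \(V=N\otimes\R\). A \emph{fan} is an effective balanced
rational fan with rational weights \(w_\sigma\). For a facet \(\sigma\), let
\(p_\sigma\) be the primitive multivector of its span. A \emph{basis} is a
rational basis \(e_1,\dots,e_n\) of \(V\) of determinant \(\pm1\) with respect
to \(N\). Its dual basis is \(e^1,\dots,e^n\).

For a \(d\)-fan \(F\) and rational piecewise linear seminorms \(f_1,\dots,f_d\),
write \(F(f_1,\dots,f_d)\) for the degree of the product of their corner loci
with \(F\). Exponents denote repeated arguments. For a linear form \(\ell\), put
\([\ell]=|\ell|/2\). We use the following standard facts \cite{AR,FS,JY}.
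\begin{enumerate}
\item[(F1)] The form is symmetric and multilinear. If all arguments but one are
fixed, it equals \(\sum f(z)\), summed over the weighted ray generators \(z\) of
an effective one-fan. It is therefore nonnegative and monotone, and it extends
continuously to all seminorms and linearly to their differences.
\item[(F2)] It satisfies the projection formula. On \(F\times F'\), arguments
pulled back from the two factors give the product of the corresponding numbers
if exactly \(\dim F\) of them come from \(F\), and zero otherwise.
\item[(F3)] The product \([\ell_1]\cdots[\ell_r]\) is stable intersection with
the common kernel. It depends only on \(\pm\ell_1\wedge\dots\wedge\ell_r\),
homogeneously of degree one. For \(A=(\ell_1,\dots,\ell_d)\) and generic
\(v\in\R^d\),
\[
 d_A(F):=F([\ell_1],\dots,[\ell_d])=\sum_{z\in F,\ Az=v}\mu_A(z),
\]
where \(\mu_A(z)=w_\sigma|(\ell_1\wedge\dots\wedge\ell_d)(p_\sigma)|\) for
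\(z\in\sigma\).
\end{enumerate}

Write \(d_J(F)\) for the degree of the projection \((e^a)_{a\in J}\), so that
\(\Sigma_e(F)=\sum_{|J|=d}d_J(F)\). For a metric \(g\) in which \(N\) has
covolume one, the spherical mass of \cite{Kalinin} is
\[
 M_g(F)=\sum_\sigma w_\sigma\norm{p_\sigma}_g\ang_g(\sigma),
\]
with solid angles normalized so that a full subspace has angle one. Define the
\emph{mixed mass} by
\[
 M_*(F_1,\dots,F_k)=\inf_g\prod_iM_g(F_i).
\]

\begin{lemma}[Mass and projection degrees]\label{lem:mass}
For \(A=(\ell_1,\dots,\ell_d)\),
\begin{equation}\label{eq:projection}
 d_A(F)\leq\norm{\ell_1\wedge\dots\wedge\ell_d}_g\,M_g(F).
\end{equation}
Moreover \(w_\sigma\norm{p_\sigma}_g\leq M_g(F)\) for every facet, and
\(M_g(F)\leq\Sigma_e(F)\) if \(e\) is \(g\)-orthonormal.
\end{lemma}

\begin{proof}
Averaging (F3) over \(v\) gives
\begin{equation}\label{eq:angular}
 d_A(F)=\sum_\sigma w_\sigma|(\ell_1\wedge\dots\wedge\ell_d)(p_\sigma)|
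 \ang(A\sigma).
\end{equation}
Take the \(\ell_a\) to be independent standard Gaussians. Then \(\E[\ell_a]\) is
a fixed multiple of the Euclidean norm \(|\cdot|\). Rotation invariance in the
span of each facet gives \(F(|\cdot|^d)=\kappa_dM_g(F)\), where \(\kappa_d>0\)
depends only on \(d\). The same average gives
\(F(|P\cdot|^d)=\kappa_dd_P(F)\) for an orthogonal projection \(P\) of rank
\(d\). Monotonicity yields \(d_P(F)\leq M_g(F)\), which is
\eqref{eq:projection}. Projecting onto the span of \(\sigma\) and choosing
\(v\in\sigma\) in (F3) gives the second assertion.

Let \(\zeta_J\) be the coordinates of \(p_\sigma/\norm{p_\sigma}\), and let
\(\sigma_J\) be the projection of \(\sigma\) to \(\R^J\). Then
\[
 \ang(\sigma)=\sum_J\zeta_J^2\int_\sigma e^{-\pi|x|^2}dx
 \leq\sum_J\zeta_J^2\int_\sigma e^{-\pi|x_J|^2}dx
 =\sum_J|\zeta_J|\ang(\sigma_J),
\]
where terms with \(\zeta_J=0\) are omitted. Now apply \eqref{eq:angular}.
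\end{proof}

\section{Hodge families and the four-point inequality}

\begin{definition}
A collection of nonzero fans, in various ambient spaces, is a \emph{Hodge
family} if every finite product \(Y\) of its members and of copies of \(\R\),
with repetitions allowed and \(\dim Y\geq2\), satisfies
\begin{equation}\label{eq:AF}
 Y(f,f',f_3,\dots)^2\geq Y(f,f,f_3,\dots)\,Y(f',f',f_3,\dots)
\end{equation}
for all seminorms.
\end{definition}

By the projection formula, one may adjoin to a Hodge family any nonzero fan
obtained from a member, or from \(\R\), by multiplying by \(\R^s\), intersecting
with rational piecewise linear seminorms, and pushing forward by a rational
linear map.

\begin{example}[Irreducible varieties]\label{ex:varieties}
Fix an algebraically closed field with the trivial valuation. The
tropicalizations of irreducible subvarieties of tori form a Hodge family.
Indeed, products of irreducible varieties are irreducible. For integral
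piecewise linear arguments, the numbers in \eqref{eq:AF} are intersection
numbers of nef divisors on the closure of the variety in a toric
compactification \cite{Katz}. So \eqref{eq:AF} is the Khovanskii--Teissier
inequality \cite[Section~1.6]{Lazarsfeld}.

These fans also satisfy Siu's inequality, in the form
\begin{equation}\label{eq:Siu}
 Y(f^j,\dots)\,Y(f',(f'')^{j-1},\dots)
 \leq j\,Y(f',f^{j-1},\dots)\,Y(f,(f'')^{j-1},\dots),
\end{equation}
where the dots stand for the same seminorms throughout. For \(j=\dim Y\) this is
a case of the reverse Khovanskii--Teissier inequality \cite{JL}. The general
case follows by cutting with general very ample divisors and passing to the
limit.
\end{example}

\begin{example}[Lorentzian fans]
Ross \cite{Ross} proves that Lorentzian fans satisfy \eqref{eq:AF} for convex
divisors, that the property does not depend on the quasiprojective simplicial
fan structure, and that it is preserved by products. Hence rational Lorentzian
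fans form a Hodge family. It contains all complete fans and the Bergman fans of
all matroids, realizable or not.
\end{example}

The first inequality below is Fenchel's. The second is the four-point inequality
of \cite{HHMWW}; compare \cite{AS}. We include the short proofs.

\begin{lemma}\label{lem:four}
Let \(Y\) satisfy \eqref{eq:AF}, and let \(Q\) be the bilinear form obtained by
fixing all but two of its arguments to be seminorms. For seminorms
\(f_1,\dots,f_4\), put \(Q_{ab}=Q(f_a,f_b)\). Then
\begin{gather}
 Q_{12}Q_{33}\leq2Q_{13}Q_{23},\label{eq:Fenchel}\\
 \bigl|\sqrt{Q_{12}Q_{34}}-\sqrt{Q_{13}Q_{24}}\bigr|
 \leq\sqrt{Q_{14}Q_{23}}.\label{eq:Ptolemy}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that \((Q_{ab})\neq0\), so that \(f=\sum f_a\) has \(Q(f,f)>0\).
For \(f'\) in the span of the \(f_a\), the function \(f'+tf\) is a seminorm for
large \(t\), and \(Q(f,f')^2-Q(f,f)Q(f',f')\) is unchanged by this substitution.
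Thus \(Q\leq0\) on \(f^\perp\), and \((Q_{ab})\) has only one positive
eigenvalue.

For \eqref{eq:Fenchel} we may assume \(Q_{33}=1\). Write
\(f_a=Q_{a3}f_3+f_a'\). Then \(-Q(f_a',f_a')\leq Q_{a3}^2\), and the
Cauchy--Schwarz inequality for \(-Q\) on \(f_3^\perp\) gives the claim.

Replacing the diagonal of \((Q_{ab})\) by zero does not increase any eigenvalue.
The new matrix has trace zero and at most one positive eigenvalue, so its
determinant is nonpositive. If \(x,y,z\) are the three square roots in
\eqref{eq:Ptolemy}, this determinant is
\(-(x+y+z)(y+z-x)(x+z-y)(x+y-z)\). At most one of the four factors can be
negative, and in that case the others are positive. So none is negative.
\end{proof}

\section{The translation correspondence}\label{sec:correspondence}

Let \(F_1,\dots,F_k\) be nonzero fans in \(V\), with \(k\geq2\), of dimensions
\(d_i<n\) and with \(\sum(n-d_i)=n\). Fix a basis \(e\), and give \(V\) and
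\(V^k\) the associated coordinates and norms. Put
\[
 D=\deg(F_1\cdots F_k),\qquad \nu=kn\leq n^2,\qquad
 Z=F_1\times\dots\times F_k\times V.
\]
The fan \(Z\) has dimension \(\nu\). Write its points as
\(z=(x_1,\dots,x_k,y)\), and define \(u(z)=(x_1+y,\dots,x_k+y)\in V^k\). The
coordinates of \(V^k\) are indexed by pairs \(\beta=(i,a)\), and
\(E_i:V\to V^k\) is the inclusion of the \(i\)-th block. The fan-displacement
rule says that \(D=d_u(Z)\).

We first note the upper bound. Insert \([u_{i,a}]\leq[x_{i,a}]+[y_a]\) in
\(d_u(Z)\) and expand. By (F2) and (F3), each \([y_a]\) occurs exactly once in a
nonzero term. Therefore
\begin{equation}\label{eq:upper}
 D\leq\sum d_{J_1}(F_1)\cdots d_{J_k}(F_k)\leq\prod_i\Sigma_e(F_i),
\end{equation}
where the complements of \(J_1,\dots,J_k\) partition \(\{1,\dots,n\}\).

From here to the end of Section~\ref{sec:normalization}, assume that the \(F_i\)
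lie in a Hodge family and that \(D>0\). Set
\[
 U=\sum_\beta[u_\beta],\qquad W=\sum_a[y_a],\qquad b_j=Z(W^j,U^{\nu-j}).
\]
Then
\begin{equation}\label{eq:ends}
 b_0=\nu!\,D,\qquad b_n=n!\,(\nu-n)!\prod_i\Sigma_e(F_i),\qquad b_{n+1}=0.
\end{equation}
Let \(s\) be the last coordinate of \(Z\times\R\). For \(v\in V^k\), put
\(U_v=\sum_\beta[u_\beta+sv_\beta]\). For a seminorm \(f\) of \(y\), or a
difference of two, define
\[
 C_j(f)=Z(f,W^{j-1},U^{\nu-j}),\qquad
 \Phi_j(f,v)=(Z\times\R)(f,W^{j-1},U_v^{\nu-j+1}),
\]
and let \(h_j(v)=\Phi_j(W,v)\). Note that \(C_j(W)=b_j\) and \(\Phi_{n+1}=0\). A
bar on \(C_j\), \(\Phi_j\) or \(h_j\) denotes division by \(b_j\). The size of
the gap at \(j\) is measured by
\[
 \delta_j=\frac{\max\bigl(b_{j-1},\sqrt{b_{j-1}b_{j+1}}\bigr)}{b_j}.
\]

We shall expand these numbers in coordinates. Let
\(Y_J=F_1\times\dots\times F_k\times\{y_J=0\}\). For \(Y=Y_J\) and a linear map
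\(A\) to a coordinate space of dimension \(\dim Y\), put
\[
 \phi_{Y,A}(f,v)=(Y\times\R)\bigl(f,([A_\beta+sv_\beta])_\beta\bigr).
\]
With \(K=(j-1)!\,(\nu-j+1)!\), and sums over \(|J|=j-1\) and \(|I|=\nu-j+1\),
\begin{equation}\label{eq:expand}
 \Phi_j(f,v)=K\sum_{I,J}\phi_{Y_J,u_I}(f,v_I),\qquad
 b_{j-1}=K\sum_{I,J}d_{u_I}(Y_J).
\end{equation}

\begin{lemma}[Approximate splitting]\label{lem:split}
The numbers \(b_0,\dots,b_n\) are positive and form a log-concave sequence. For
\(1\leq j\leq n\) and a seminorm \(f\) of \(y\), the following hold.
\begin{enumerate}
\item[(i)] \(\Phi_j(f,\cdot)\) is a seminorm, and
\(\sum_\beta\Phi_j(f,e_\beta)=j(\nu-j+1)C_j(f)\). In particular
\(\Phi_j(f,v)\leq n^3\norm v_\infty C_j(f)\).
\item[(ii)] \(\bar C_1(f)\leq2^{j-1}\bar C_j(f)\) and
\(\bar h_1\leq2^{j-1}\bar h_j\). For tropicalizations of irreducible varieties,
\(2^{j-1}\) may be replaced by \(j\).
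\item[(iii)] If \(f\leq W\), then
\[
 |\bar\Phi_j(f,v)-\bar C_j(f)\bar h_j(v)|\leq2n^3\delta_j\norm v_\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Log-concavity is \eqref{eq:AF}. Adding a small multiple of the norm \(U+W\) to
both \(U\) and \(W\) makes all terms positive. In the limit we obtain
\(b_j\geq b_0^{1-j/n}b_n^{j/n}>0\).

(i) Let \(\omega=\bigwedge_{\beta\in I}u_\beta\), and let \(\iota_v\) denote
contraction in the coordinates \(u_\beta\). For \(v_I\neq0\), write
\[
 \bigwedge_{\beta\in I}(u_\beta+sv_\beta)
 =(s+\ell_0)\wedge\ell_1\wedge\dots\wedge\ell_r,\qquad
 \ell_1\wedge\dots\wedge\ell_r=\iota_v\omega,
\]
where the \(\ell\)'s are linear combinations of the \(u_\beta\). By (F3) and the
shear \(s\mapsto s-\ell_0\), we have
\(\phi_{Y,u_I}(f,v_I)=Y(f,[\ell_1],\dots,[\ell_r])\). The contractions of
\(\omega\) with two vectors can be written with the same factors
\(\ell_2,\dots,\ell_r\). Subadditivity in \(v\) therefore follows from
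\([\ell+\ell']\leq[\ell]+[\ell']\). For \(v=e_\beta\), the value is
\(Y(f,([u_{\beta'}])_{\beta'\in I\setminus\beta})\) if \(\beta\in I\), and zero
otherwise. Each set of size \(\nu-j\) arises from \(j\) pairs \((I,\beta)\).
This gives the stated sum.

(ii) Let \(Q=(Z\times\R)(\cdot,\cdot,W^{j-1},U_v^{\nu-j})\). Intersecting with
\([s]\) sets \(s=0\), so
\begin{gather*}
 Q(f,U_v)=\Phi_j(f,v),\qquad Q(W,[s])=b_j,\qquad Q(f,[s])=C_j(f),\\
 Q(W,U_v)=h_j(v),\qquad Q(f,W)=\Phi_{j+1}(f,v),\qquad Q(U_v,[s])=b_{j-1}.
\end{gather*}
For \(j\geq2\) we also have \(Q(U_v,U_v)=h_{j-1}(v)\). Applying
\eqref{eq:Fenchel} to \(W,[s],U_v\) gives \(b_jh_{j-1}\leq2h_jb_{j-1}\).
Applying it to \(f,U,W\) and the form \(Z(\cdot,\cdot,W^{j-2},U^{\nu-j})\) gives
\(C_{j-1}(f)b_j\leq2C_j(f)b_{j-1}\). Now iterate.

For varieties, use \eqref{eq:Siu} twice. On \(Z\), take the triple \(W,f,U\)
with remaining arguments \(U^{\nu-j}\). On \(Z\times\R\), take the triple
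\(U_v,[s],W\) with remaining arguments \(W,U_v^{\nu-j}\). The results are
\(b_jC_1(f)\leq jC_j(f)b_1\) and \(h_1b_j\leq jb_1h_j\).

(iii) By \eqref{eq:Ptolemy} and (i),
\[
 \Bigl|\sqrt{b_j\Phi_j(f,v)}-\sqrt{C_j(f)h_j(v)}\Bigr|
 \leq\sqrt{b_{j-1}\Phi_{j+1}(f,v)}
 \leq\delta_jb_j\sqrt{n^3\norm v_\infty}.
\]
Each root on the left is at most \(b_j\sqrt{n^3\norm v_\infty}\). Multiply by
their sum and divide by \(b_j^2\).
\end{proof}

\section{A Gaussian divergence estimate}

We now use the invariance of \(Z\) under dilation of a single block \(x_i\).

If \(q\) is a quadratic form with \(|q(y)|\leq|y|^2\), then \(3|y|+q(y)/|y|\) is
a norm. Indeed, on a great circle it has the form
\(\varphi(t)=3+\alpha+\alpha'\cos(2t-t_0)\) with \(|\alpha|+|\alpha'|\leq1\), so
\(\varphi+\varphi''\geq0\). Since \(|y|\leq2W\), it follows that
\begin{equation}\label{eq:difference}
 q(y)/|y|=f'-f''\quad\text{with seminorms }f'\leq8W,\ f''\leq6W.
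\end{equation}
For a linear form \(\eta\) on \(V\) with \(|\eta|\leq1\), put
\[
 \chi(y)=\eta(y)/|y|,\qquad \chi(0)=0,\qquad f_a(y)=\chi(y)y_a.
\]
Let \(G=(G_1,\dots,G_k)\) be a standard Gaussian vector in \(V^k\).

\begin{lemma}[Divergence estimate]\label{lem:divergence}
For every \(i\), every \(1\leq j\leq n\) and every \(v_0\in V^k\),
\[
 \Bigl|\E\sum_aG_{i,a}\Phi_j(f_a,v_0+G)\Bigr|\leq(4n+2|v_0|)\,b_{j-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, it suffices to treat one pair \(Y=Y_J\), \(A_0=u_I\), with
\(d_{A_0}(Y)\) in place of \(b_{j-1}\). If \((i,a)\notin I\), then \(G_{i,a}\)
is independent of \(G_I\) and its term has mean zero. We may thus work in
\(\R^I\), and we write \(v_0,G\) for their projections. Sums over \(a\) are
restricted to \((i,a)\in I\).

Let \(A\) be a rational linear map close to \(A_0\) that is injective on the
span of every facet of \(Y\). For generic \(v\), the subspace \(Az+sv=0\) meets
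\(Y\times\R\) transversally in the rays through the points \((z,\mp1)\) with
\(Az=\pm v\). The weighted generator of such a ray is \(\mu_A(z)(z,\mp1)\).
Hence, for differences of seminorms \(f\),
\begin{equation}\label{eq:fiber}
 \phi_{Y,A}(f,v)=\sum_{Az=v}\mu_A(z)f(z)+\sum_{Az=-v}\mu_A(z)f(z).
\end{equation}
Define a measure on \(Y\) by
\(\int\Theta\,d\mu=\int\sum_{Az=v}\mu_A(z)\Theta(z)\,dv\). On each facet it is a
constant multiple of Lebesgue measure.

Let \(\gamma\) be the standard Gaussian density on \(\R^I\), and put
\(\theta(v)=\gamma(v-v_0)-\gamma(v+v_0)\). The dilation \(x_i\mapsto tx_i\)
preserves every facet of \(Y\), fixes \(y\), and multiplies volumes by
\(t^{d_i}\). Let \(\xi z=(0,\dots,x_i,\dots,0)\) be its generator.
Differentiating at \(t=1\), which Gaussian decay permits, gives
\[
 \int\chi\,\ip{\nabla\theta(Az)}{A\xi z}\,d\mu=-d_i\int\chi\,\theta(Az)\,d\mu.
\]
Let \(\Pi\) be the coordinate projection of \(\R^I\) onto the \(i\)-th block.
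Since \(x_i=u_i-y\),
\[
 A\xi z=\Pi Az-(E_iy)_I+Lz,\qquad L=(A-A_0)\xi-\Pi(A-A_0).
\]
Writing \(v=Az\), we obtain
\begin{equation}\label{eq:parts}
 \int\sum_a\partial_{i,a}\theta(v)f_a\,d\mu
 =\int\chi\bigl(d_i\theta(v)+\ip{\nabla\theta(v)}{\Pi v}\bigr)d\mu
 +\int\chi\,\ip{\nabla\theta(v)}{Lz}\,d\mu.
\end{equation}

Both \(\nabla\theta\) and \(\phi_{Y,A}(f_a,\cdot)\) are even. By
\eqref{eq:fiber}, the left side of \eqref{eq:parts} is therefore
\[
 \frac12\int\sum_a\partial_{i,a}\theta(v)\,\phi_{Y,A}(f_a,v)\,dv
 =-\E\sum_aG_{i,a}\phi_{Y,A}(f_a,v_0+G).
\]
By (F3) and \(|\chi|\leq1\), the first integral on the right has absolute value
at most
\[
 d_A(Y)\bigl(2d_i+2\E|\ip{\Pi G}{G+v_0}|\bigr)\leq(4n+2|v_0|)\,d_A(Y).
\]
The second has absolute value at most
\(\norm L\int|\nabla\theta(v)|\,\phi_{Y,A}(|\cdot|,v)\,dv\). By (F1), the
functions \(\phi_{Y,A}\) are continuous in \(A\) and bounded by a polynomial in
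\(|v|\), uniformly for \(A\) near \(A_0\). Letting \(A\to A_0\) proves the
lemma.
\end{proof}

Let \(K_j\subset V\) be the symmetric compact convex set with support function
\(\eta\mapsto\bar C_j([\eta])\), and put
\[
 \tau_j=\max_i\max_{c\in K_j}\bar h_j(E_ic).
\]
This number is small when the seminorm \(\bar h_j\) nearly vanishes along
\(K_j\) in every block. Lemma~\ref{lem:split}(ii) gives
\begin{equation}\label{eq:monotone}
 \tau_1\leq4^{j-1}\tau_j,\qquad\text{and}\qquad
 \tau_1\leq j^2\tau_j\ \text{ for varieties}.
\end{equation}

\begin{proposition}[A gap forces near-invariance]\label{prop:gap}
For \(1\leq j\leq n\),
\[
 \boxed{\tau_j\leq6n^4\delta_j^{1/4}.}
\]
\end{proposition}

\begin{proof}
We drop the index \(j\) from \(\delta\), \(\bar C\) and \(\bar h\). Since
\(K_j\subset[-1,1]^n\), we have \(\tau_j\leq n^3\), so we may assume
\(\delta\leq1\).

Fix \(i\) and \(|\eta|\leq1\), and let \(c=(\bar C(f_a))_a\in V\). Monotonicity
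gives \(|c|\leq\bar C(|y|)\leq2\). Take \(v_0=RE_ic\) with \(R=n/\sqrt\delta\).
Apply \eqref{eq:difference} to the quadratic form \(\eta(y)\ip{G_i}y/|G_i|\),
and then use Lemma~\ref{lem:split}(iii). This gives
\[
 \Bigl|\sum_aG_{i,a}\bar\Phi_j(f_a,v_0+G)-\ip{G_i}c\,\bar h(v_0+G)\Bigr|
 \leq28n^3\delta\,|G_i|\,|v_0+G|.
\]
We have \(\E|G_i||v_0+G|\leq\sqrt n(n+2R)\leq3R\sqrt n\). By
Lemma~\ref{lem:divergence},
\[
 \E\ip{G_i}c\,\bar h(v_0+G)\leq8R\delta+84n^{7/2}R\delta.
\]
The left side is \(\psi'(R)\) for the convex function
\(\psi(t)=\E\bar h(tE_ic+G)\). Jensen's inequality gives
\(\psi(R)\geq R\bar h(E_ic)\), while \(\psi(0)\leq n^3\E|G|\leq n^4\). Hence
\(\psi'(R)\geq\bar h(E_ic)-n^4/R\). As \(n\geq2\), we conclude that
\begin{equation}\label{eq:small}
 \bar h(E_ic)\leq(n^3+8n+84n^{9/2})\sqrt\delta\leq64n^5\sqrt\delta.
\end{equation}

Now choose \(i\) and \(c_0\in K_j\) with \(\bar h(E_ic_0)=\tau_j\). By the
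Hahn--Banach theorem there is a linear form \(\eta_0\leq\bar h\circ E_i\) with
\(\eta_0(c_0)=\tau_j\). Then \(\eta=\eta_0/n^3\) has norm at most one, and
\(\bar C(|\eta(y)|)\geq2\tau_j/n^3\) by the definition of \(K_j\). For the
corresponding vector \(c\), the Cauchy--Schwarz inequality for the positive
functional \(\bar C\) gives
\[
 \bar h(E_ic)\geq n^3\eta(c)=n^3\,\bar C\Bigl(\frac{\eta(y)^2}{|y|}\Bigr)
 \geq n^3\,\frac{\bar C(|\eta(y)|)^2}{\bar C(|y|)}\geq\frac{2\tau_j^2}{n^3}.
\]
Together with \eqref{eq:small}, this yields \(\tau_j^2\leq32n^8\sqrt\delta\).
\end{proof}

\section{Affine normalization}\label{sec:normalization}

So far the basis has been arbitrary. The number \(b_0\) does not depend on it,
but \(b_1\) does.

\begin{proposition}\label{prop:position}
There is a basis in which either \(b_1\leq b_0\) or \(\tau_1>1/(4n^4)\).
\end{proposition}

\begin{proof}
If the infimum of \(b_1\) over all bases is zero, the first alternative holds.
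Otherwise choose a basis in which \(b_1\) is less than twice its infimum. Put
\[
 \Psi(\eta,c)=\sum_i\Phi_1([\eta],E_ic),\qquad \eta\in V^*,\ c\in V.
\]
This is a seminorm in each variable. It does not depend on the basis, by (F3),
because \(\Phi_1\) involves the product of all \(\nu\) factors
\([u_\beta+sv_\beta]\). Lemma~\ref{lem:split}(i) shows that, in every basis,
\begin{equation}\label{eq:b1}
 \nu b_1=\sum_{a,a'}\Psi(e^a,e_{a'}).
\end{equation}
It also gives \(\Psi(\eta,c)\leq\nu b_1\norm c_\infty\bar C_1([\eta])\) for all
\(c\). Since \([\eta]\leq\norm\eta_1W\), we have
\(\Psi(\eta,c)\leq\nu b_1\tau_1\norm\eta_1\) for \(c\in K_1\).

Suppose that \(\tau_1\leq t^2\), where \(t=1/(2n^2)\). The convex body
\(K'=K_1+t[-1,1]^n\) has support function
\(H(\eta)=\bar C_1([\eta])+t\norm\eta_1\). For \(c\in K'\), the two estimates
give
\[
 \Psi(\eta,c)\leq\nu b_1\bigl(t^2\norm\eta_1+t\bar C_1([\eta])\bigr)
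 =t\nu b_1H(\eta).
\]
Choose \(n\) vectors of \(K'\) with the largest possible determinant. By
Cramer's rule their dual forms satisfy \(H\leq1\). For these vectors the sum in
\eqref{eq:b1} is at most \(n^2t\nu b_1=\nu b_1/2\). That sum is unchanged when
all the vectors are rescaled by one factor, and it depends continuously on them.
We may therefore normalize the determinant and approximate by rational bases.
This shows that the infimum is at most \(b_1/2\), a contradiction.
\end{proof}

\section{The B\'ezout sandwich}

\begin{theorem}[Reverse B\'ezout inequality]\label{thm:main}
Let \(F_1,\dots,F_k\), with \(k\geq2\), be members of a Hodge family in a
rank-\(n\) lattice, with positive codimensions adding up to \(n\). Then
\begin{equation}\label{eq:main}
 \boxed{\Lambda_n^{-1}B(F_1,\dots,F_k)\leq\deg(F_1\cdots F_k)
 \leq B(F_1,\dots,F_k)}
\end{equation}
with \(\Lambda_n=2^{40n^3}\). For tropicalizations of irreducible varieties over
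an algebraically closed field, one may take \(\Lambda_n=n^{60n^2}\). Moreover,
\begin{equation}\label{eq:masssandwich}
 \Lambda_n^{-1}M_*(F_1,\dots,F_k)\leq\deg(F_1\cdots F_k)
 \leq k^nM_*(F_1,\dots,F_k).
\end{equation}
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:main} is \eqref{eq:upper}. For the lower bound,
assume first that \(D>0\), and take the basis of
Proposition~\ref{prop:position}. Put \(\lambda_j=b_j/b_{j-1}\). This sequence is
nonincreasing, and \(\lambda_{n+1}=0\). Let
\[
 \delta=(24n^84^{n-1})^{-4},\qquad\text{or}\qquad
 \delta=(24n^{10})^{-4}\ \text{ for varieties}.
\]
We claim that
\begin{equation}\label{eq:ratios}
 \lambda_j\leq\delta^{-2(n-j)-1},\qquad1\leq j\leq n.
\end{equation}
This is clear if \(b_1\leq b_0\). Otherwise \(\tau_1>1/(4n^4)\), and
\eqref{eq:monotone} and Proposition~\ref{prop:gap} give \(\delta_j\geq\delta\)
for every \(j\). By the definition of \(\delta_j\), this means that
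\[
 \lambda_j\leq\max(\delta^{-1},\delta^{-2}\lambda_{j+1}).
\]
Descending induction proves \eqref{eq:ratios}. Multiplying these inequalities
and using \eqref{eq:ends}, we obtain
\[
 \prod_i\Sigma_e(F_i)=\binom\nu n\frac{b_n}{b_0}\,D
 \leq2^{n^2}\delta^{-n^2}D.
\]
Since \(2\leq n\leq2^{n-1}\), we have \(\delta^{-1}\leq2^{40n-20}\) in the first
case and \(\delta^{-1}\leq n^{59}\) in the second. This gives the stated
constants.

Now let \(D=0\). Fix a basis, and let \(\operatorname{pr}\) be the projection
\((x,y)\mapsto y\). For a rational \(\varepsilon>0\) and a fan \(F\) of
dimension \(d\), put
\[
 F^\varepsilon=\frac1{n!}\operatorname{pr}_*
 \Bigl(\bigl(W(x-y)+\varepsilon W(y)\bigr)^n\cdot(F\times V)\Bigr).
\]
The fans \(F_i^\varepsilon\) can be adjoined to the Hodge family. As a function
of \(\varepsilon\), the fan \(F^\varepsilon\) is a polynomial with effective
coefficients. Its constant term is \(F\), because \(W(x-y)^n/n!\) is the
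diagonal. The coefficient of \(\varepsilon^{n-d}\) is a positive multiple of
\(F(W^d)\,W^{n-d}\cdot V\). Hence
\(\deg(F_1^\varepsilon\cdots F_k^\varepsilon)>0\), and the case already proved
gives
\[
 B(F_1,\dots,F_k)\leq B(F_1^\varepsilon,\dots,F_k^\varepsilon)
 \leq2^{40n^3}\deg(F_1^\varepsilon\cdots F_k^\varepsilon)\longrightarrow0.
\]

Lemma~\ref{lem:mass} gives \(M_*\leq B\), and so the lower bound in
\eqref{eq:masssandwich}. The middle sum in \eqref{eq:upper} has at most \(k^n\)
terms. If \(e\) is \(g\)-orthonormal, each is at most \(\prod M_g(F_i)\) by
\eqref{eq:projection}. Metrics with a rational orthonormal basis are dense, so
the upper bound follows.
\end{proof}

Some hypothesis on the fans is needed. Let \(P_{ab}\) denote the coordinate
planes of \(\R^4\). The fans \(P_{12}+P_{34}\) and \(P_{13}+P_{24}\) have
intersection number zero, although each has mass at least \(2\) in every
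volume-one metric \cite{Kalinin}.

\section{Projection degrees, Hodge inequalities, and vanishing}

For a \(d\)-fan, let \(m(F)=\min_{A:N\twoheadrightarrow\Z^d}d_A(F)\). Let
\(\gamma_{n,d}\) be Rankin's constant: every Euclidean lattice of rank \(n\) and
covolume one has a saturated sublattice of rank \(d\) and covolume at most
\(\sqrt{\gamma_{n,d}}\).

\begin{corollary}[Least projection degrees]
Under the hypotheses of Theorem~\ref{thm:main},
\[
 \deg(F_1\cdots F_k)\geq\frac1{\Lambda_n}
 \prod_i\frac{m(F_i)}{\sqrt{\gamma_{n,d_i}}}.
\]
In particular, a \(d\)-fan in rank \(2d\) that lies in a Hodge family satisfies
\[
 \boxed{\deg(F\cdot F)\geq\frac{M_*(F)^2}{\Lambda_{2d}}
 \geq\frac{m(F)^2}{\Lambda_{2d}\,\gamma_{2d,d}}.}
\]
\end{corollary}

\begin{proof}
Apply the definition of \(\gamma_{n,d}\) to the dual lattice, as in
\cite{Kalinin}. By \eqref{eq:projection},
\(m(F)\leq\sqrt{\gamma_{n,d}}\,M_g(F)\) for every volume-one metric. Now use
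\eqref{eq:masssandwich}.
\end{proof}

\begin{corollary}[Alexandrov--Fenchel inequality in any codimension]\label{cor:AF}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that \(F_1\) and \(F_2\)
have the same dimension. Put \(H=F_3\cdots F_k\), with \(H=V\) if \(k=2\). Then
\[
 \deg(F_1\cdot F_1\cdot H)\deg(F_2\cdot F_2\cdot H)
 \leq\Lambda_n^2\deg(F_1\cdot F_2\cdot H)^2.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:upper}, the left side is at most \(\prod_i\Sigma_e(F_i)^2\) for
every basis. Take the infimum and apply \eqref{eq:main}.
\end{proof}

\begin{example}[The constant is at least exponential]
A general curve of bidegree \((1,1)\) in a two-dimensional torus is irreducible
and tropicalizes to the two coordinate axes. In rank \(2d\), with \(d\geq2\),
let \(F_1\) be the product of such fans on the coordinate pairs
\((1,2),(3,4),\dots\). Let \(F_2\) be the product on \((2,3),\dots,(2d,1)\).
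Each is a sum of \(2^d\) coordinate subspaces, and
\(\deg(F_1^2)=\deg(F_2^2)=2^d\). A subspace of \(F_1\) is complementary to one
of \(F_2\) only if it consists of all the odd or all the even coordinates. Thus
\(\deg(F_1\cdot F_2)=2\). Any admissible constant in Corollary~\ref{cor:AF}, and
hence in \eqref{eq:main}, is at least \(2^{d-1}\).
\end{example}

The next criterion extends the classical one for the positivity of a mixed
volume. For complex varieties, statements of this kind can be proved with
tangent spaces \cite{Debarre,DRY}. Debarre and Moonen treat abelian varieties in
any characteristic \cite{DM}, and He and Cid-Ruiz treat tropical multidegrees
\cite{He,CidRuiz}. The version below includes tori in positive characteristic
and nonrealizable fans.

\begin{corollary}[Vanishing criterion]
Let \(F_1,\dots,F_k\) be members of a Hodge family in \(V\), of arbitrary
codimensions. Their stable intersection is nonzero if and only if
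\begin{equation}\label{eq:Rado}
 \sum_i\codim\pi(|F_i|)\leq l
\end{equation}
for every rational surjection \(\pi:V\to\R^l\), where \(|F_i|\) is the support
of \(F_i\).
\end{corollary}

\begin{proof}
If the stable intersection is nonzero, some facets \(\sigma_i\) have transverse
spans. Their images under \(\pi\) are again transverse, which gives
\eqref{eq:Rado}.

Conversely, assume \eqref{eq:Rado}. We may discard factors of codimension zero
and suppose that at least two remain. The total codimension \(c\) is at most
\(n\). If \(c<n\), adjoin the fan \(W^{n-c}\cdot V\), whose image under \(\pi\)
has codimension \(\max(0,l-c)\). Since \(\codim\pi(|F_i|)\leq\codim F_i\),
condition \eqref{eq:Rado} persists. So we may assume \(c=n\).

Suppose that \(D=0\). By \eqref{eq:masssandwich} and Lemma~\ref{lem:mass}, the
closure of the \(SL(V)\)-orbit of the rational tensor
\(\bigotimes_i(p_\sigma)_{\sigma\in F_i}\) contains zero. By Kempf's theorem
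\cite{Kempf}, a one-parameter subgroup defined over \(\mathbb Q\) sends this
tensor to zero. Thus there are a basis and integers \(t_1\leq\dots\leq t_n\)
with sum zero such that
\begin{equation}\label{eq:unstable}
 \sum_i\sum_{a\in J_i}t_a>0\qquad\text{whenever all }d_{J_i}(F_i)>0.
\end{equation}
By \eqref{eq:AF}, the multiaffine polynomial
\(F_i((\sum_as_a[e^a])^{d_i})\) in the variables \(s_a\) is Lorentzian. Its
support \(\{J:d_J(F_i)>0\}\) is therefore the set of bases of a matroid
\cite{BH}. The greedy algorithm gives a base \(J_i\) with
\(|J_i\cap\{1,\dots,l\}|=\dim\pi_l(|F_i|)\) for all \(l\), where
\(\pi_l=(e^1,\dots,e^l)\).

Put \(\omega_a=\#\{i:a\in J_i\}-(k-1)\). By \eqref{eq:Rado}, the partial sums
\(\omega_1+\dots+\omega_l\) are nonnegative, and the last of them is zero.
Summation by parts gives \(\sum t_a\omega_a\leq0\). This contradicts
\eqref{eq:unstable}.
\end{proof}

\section{Compact complex tori}

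On a compact complex torus, the divergence estimate is replaced by a trace
identity.

\begin{theorem}\label{thm:complex}
Let \(X_1,\dots,X_k\), with \(k\geq2\), be irreducible analytic subvarieties of
a compact complex torus \(T\) of dimension \(n\), with positive codimensions
adding up to \(n\). Put \(d_i=\dim X_i\) and
\[
 B=\inf_\omega\prod_i\int_{X_i}\frac{\omega^{d_i}}{d_i!},
\]
the infimum being over K\"ahler classes with \(\int_T\omega^n=n!\). Then
\[
 \boxed{2^{-40n^3}B\leq X_1\cdots X_k\leq B.}
\]
Consequently the inequality of Corollary~\ref{cor:AF} holds for these
subvarieties, with \(\Lambda_n=2^{40n^3}\).
\end{theorem}

\begin{proof}
Let \(V\) be the tangent space of \(T\). Replace seminorms by constant
semipositive \((1,1)\)-forms, and put
\([\ell]=\frac{\sqrt{-1}}2\ell\wedge\bar\ell\). Replace the factor \(V\) of
\(Z\) by \(T\), and the factor \(\R\) by an elliptic curve with \(\int[s]=1\).
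Use complex bases with \(\int_T\prod[e^a]=1\). Every normalized K\"ahler class
is then represented by some \(\omega=\sum[e^a]\), and
\(\Sigma_e(X_i)=\int_{X_i}\omega^{d_i}/d_i!\). Inequality \eqref{eq:AF} on the
products is the Khovanskii--Teissier inequality on a K\"ahler resolution
\cite[Section~5]{Demailly}.

The class of \(X_i\) is represented by a constant form that is a positive
combination of products \([\ell_1]\cdots[\ell_{n-d_i}]\). We use only this
strong positivity and \eqref{eq:AF}. Statements that are linear in each class
may thus be checked when \(X_i\) is replaced by a weighted complex subspace
\(S_i\subset V\). For instance, the upper bound is Hadamard's inequality. The
perturbation in the proof of Theorem~\ref{thm:main} preserves both properties,
so we may assume that the intersection number is positive.

Define \(b_j,C_j,\Phi_j,h_j,\delta_j\) as before. For subspaces \(S_i\), the
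terms of \eqref{eq:expand} for \(f=[\eta]\) are the squared moduli of the top
forms \(\eta\wedge\iota_vu_I\) and \(u_I\) on
\(Y_J=\prod S_i\times\{y_J=0\}\), where now
\(u_I=\bigwedge_{\beta\in I}u_\beta\). Hence \(\Phi_j([\eta],v)\) is a
semipositive Hermitian form in each of \(\eta\) and \(v\). The sum formula in
Lemma~\ref{lem:split}(i) is unchanged, and it gives
\(\Phi_j(f,v)\leq n^3|v|^2C_j(f)\). The proofs of the remaining parts of that
lemma apply as written, with \(|v|^2\) in place of \(\norm v_\infty\).

Write \(\bar C_j([\eta])=\sum_l|\eta(c_l)|^2\), and redefine
\[
 \tau_j=\max_i\sum_l\bar h_j(E_ic_l).
\]
The sum is the trace pairing of two semipositive forms. It follows that
\(\tau_j\leq n^3\) and \(\tau_1\leq4^{j-1}\tau_j\). It remains to prove
Propositions~\ref{prop:gap} and~\ref{prop:position} for this \(\tau_j\).

The operator \(\xi\) preserves \(Y_J\) and has trace \(d_i\) there. It acts on
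linear forms by \(u_{i,a}\mapsto u_{i,a}-y_a\), and it kills the coordinates
\(u_\beta\) of the other blocks. Applying it as a derivation to the top form
\(u_I\) gives
\[
 \sum_ay_a\wedge\iota_{E_ie_a}u_I=(n_i-d_i)\,u_I\quad\text{on }Y_J,
\]
where \(n_i\leq n\) is the number of elements of \(I\) in the \(i\)-th block.
Take squared moduli and sum over \(I\) and \(J\). For the polarization of
\(\bar\Phi_j\) in both variables, this yields
\[
 \sum_{a,a'}\bar\Phi_j(e^a,e^{a'};E_ie_a,E_ie_{a'})
 \leq n^2\frac{b_{j-1}}{b_j}\leq n^2\delta_j.
\]
The same contraction of the product \(\bar C_j\bar h_j\) is
\(\sum_l\bar h_j(E_ic_l)\). Polarizing Lemma~\ref{lem:split}(iii) twice costs a
factor of at most four, so corresponding entries differ by at most
\(8n^3\delta_j\). Thus \(\tau_j\leq\min(n^3,9n^5\delta_j)\), which implies
\(\tau_j\leq6n^4\delta_j^{1/4}\).

Finally, define \(\Psi\) and choose the basis as in
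Proposition~\ref{prop:position}. Suppose that \(\tau_1\leq t^2\) with
\(t=1/(2n^2)\). Choose \(n\) vectors \(e_a'\) with
\(\sum_a|\eta(e_a')|^2=\bar C_1([\eta])+t|\eta|^2\) for all \(\eta\). As
\(\Psi\) is Hermitian in its second variable and \([\eta]\leq|\eta|^2W\),
\begin{align*}
 \sum_a\Psi(\eta,e_a')&=\sum_l\Psi(\eta,c_l)+t\sum_a\Psi(\eta,e_a)\\
 &\leq\nu b_1\bigl(\tau_1|\eta|^2+t\bar C_1([\eta])\bigr)
 \leq t\nu b_1\sum_a|\eta(e_a')|^2.
\end{align*}
Sum over the dual basis of \((e'_a)\). By \eqref{eq:b1}, the normalized new
basis has first degree at most \(ntb_1\leq b_1/2\), a contradiction. The proof
now ends with \eqref{eq:ratios}, as for Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

For irreducible subvarieties of tori and for Lorentzian fans, an intersection
number is determined, up to a factor depending only on \(n\), by the degrees of
the individual factors in varying coordinates. The Hodge index theorem supplies
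the splitting at a gap, dilation invariance turns the splitting into a
degeneracy, and the affine normalization excludes that degeneracy.

We leave two problems open. The best constant for varieties lies between
\(2^{n/2-1}\), for even \(n\), and \(n^{60n^2}\); it would be interesting to
know whether it is simply exponential, as in \cite{Gurvits,AOV}. It is also
natural to seek the analogue of Theorem~\ref{thm:complex} for abelian varieties
in positive characteristic.

\end{document}
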